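\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1truein]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOC}{\mathrm{FOC}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Mask}{\mathrm{Mask}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A characterisation of first order complexities\\ of conditional random structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first order (FO) complexity of a sequence of random structures is the subset of $\ell^\infty/c_0$ formed by the truth probabilities of FO sentences. Demin and Zhukovskii proved that uniformly random models of a FO sentence occur in every class of their hierarchy of complexities. We determine exactly which complexities occur: they are those of random structures that can be sampled in polynomial time, conditioning on acceptance being allowed. Graphs suffice for running time $O(n^{2-\varepsilon})$ and, up to isometry, for every computable sequence of random structures. We deduce a description of all sets of limiting probabilities of conditional random graphs with a convergence law, and locate every class of the hierarchy in the arithmetical hierarchy. In particular, the validity of the 0--1 law is $\Pi_3$-complete, which settles a question left open by Demin and Zhukovskii, finite dimension is $\Sigma_4$-complete, and total boundedness is $\Pi_5$-complete.
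\end{abstract}

\section{Introduction}

Fix a finite relational signature $\sigma$ with equality. An {\it $n$-structure} is a structure with domain $[n]=\{1,\ldots,n\}$. We call a first order (FO) sentence $\varphi$ over $\sigma$ {\it admissible} if it has a model on $[n]$ for every $n$. The {\it conditional random structure} $D^\sigma(n\mid\varphi)$ is then a uniformly random such model. When the structures are simple graphs, we write $G(n\mid\varphi)$.

If $\varphi$ is a tautology, the probability of every FO sentence tends to $0$ or $1$. This is the 0--1 law of Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and Fagin~\cite{Fa76}. Other conditions behave differently. For random $2$-regular graphs, all these probabilities converge~\cite{Ly}, but to many different limits. In general they need not converge, and Liogon'kii~\cite{Lio} proved that the existence of $\lim\Pr(D^\sigma(n\mid\varphi)\models\psi)$ is undecidable, given $\varphi$ and $\psi$. Grove, Halpern and Koller~\cite{GHK} found the exact degree of undecidability of this and related problems about a single sentence~$\psi$.

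Demin and Zhukovskii~\cite{DZ} proposed to study all $\psi$ together. The {\it FO complexity} $\FOC(D_n)$ of a sequence of random structures is the set of all sequences $(\Pr(D_n\models\psi))_{n\in\N}$, taken modulo sequences that tend to zero. It is a subset of the Banach space $\ell^\infty/c_0$, whose norm is $\limsup|x_n|$. Identifying constant sequences with numbers, the 0--1 law reads $\FOC(D_n)=\{0,1\}$, and the convergence law reads $\FOC(D_n)\subset\mathbb{R}$. By the {\it dimension} of a complexity we mean that of its linear span. Their main theorem on conditional random graphs \cite[Section~2.3]{DZ} gives sentences $\varphi$ for which $\FOC(G(n\mid\varphi))$
\begin{itemize}
\item is a dense subset of $[0,1]$;
\item has any prescribed finite dimension $d\geq1$;
\item is totally bounded and infinite-dimensional;
\item is not totally bounded.
\end{itemize}
They also proved that the set of $\varphi$ for which $G(n\mid\varphi)$ obeys the 0--1 law is $\Pi_1$-hard and belongs to $\Pi_3$, and left its exact level open \cite[Section~4]{DZ}.

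We replace this list of examples by a characterisation. A conditional random structure can be generated in polynomial time by guessing a structure and accepting if it satisfies $\varphi$. We show in Section~\ref{sc:FOC} that this is the only constraint: {\it the FO complexities of conditional random structures are exactly the FO complexities of sequences that are samplable in polynomial time} (Theorem~\ref{th:main}). If the time is $O(n^{2-\varepsilon})$, a conditional random graph suffices. For example, for every rational $\alpha\in(0,1]$, some $G(n\mid\varphi)$ has exactly the same complexity as the binomial random graph $G(n,n^{-\alpha})$.

Up to isometry, the running time plays no role: conditional random graphs have precisely the complexities of computable sequences of random structures (Theorem~\ref{th:isometry}). We also describe all subsets of $[0,1]$ of the form $\FOC(G(n\mid\varphi))$ (Theorem~\ref{th:limits}). The closure of such a set can be the Cantor set, whereas for $G(n,c/n)$ it is a finite union of intervals, by a theorem of Larrauri, M\"uller and Noy~\cite{LMN}. In Section~\ref{sc:equiv} we strengthen the equality of complexities in our characterisation to equivalence under the stochastic FO reductions of~\cite{DZ}.

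In Section~\ref{sc:decision} we prove that the 0--1 law and the convergence law for $G(n\mid\varphi)$ are $\Pi_3$-complete properties of $\varphi$. The four properties listed above are, in order, $\Pi_3$-complete, complete for differences of $\Pi_3$ sets (when $d\geq2$), $\Pi_5$-complete and $\Sigma_5$-complete.

All these results follow from one realisation theorem, which is proved in Section~\ref{sc:proof}. It is classical that computations can be encoded by finite models~\cite{Fa74}, and the encoding can preserve the number of runs; see, e.g.,~\cite{BVGS}. This gives a complexity that {\it contains} the desired one. The difficulty is to obtain nothing else, although FO sentences can inspect the encoded computation. We hide the computation among many small decoys, so that one sentence enforces its correctness while no sentence can locate it. The result is a probabilistic counterpart, for finite models, of the work of Hanf~\cite{Ha} and Peretyat'kin~\cite{Pe}, who showed that every recursively axiomatisable theory has the Lindenbaum algebra of a finitely axiomatisable one. The use of locality to control such encodings goes back to~\cite{Ha}. From~\cite{DZ} we borrow two coding devices: growing columns that exclude cycles, and pendant leaves that mark vertices.

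\section{FO complexity}
\label{sc:FOC}

We state the realisation theorem in Section~\ref{sc:samplers}, and apply it to general structures in Section~\ref{sc:structures} and to graphs in Section~\ref{sc:graphs}. Structures are finite and nonempty unless stated otherwise, and {\it whp} means with probability tending to $1$.

\subsection{Samplers and the realisation theorem}
\label{sc:samplers}

A structure with domain $[b]$ is written as the word $1^b$ followed by the lists of tuples of its relations, with entries in binary.

\begin{definition}
A {\it sampler} over a signature $\tau$ is a nondeterministic multitape Turing machine that has an accepting run on every input $1^n$, and outputs a $\tau$-structure in every accepting run. It works in {\it time} $t(n)$ if all runs on $1^n$ have at most $t(n)$ steps. It {\it samples} the sequence $D_n$, where $D_n$ is the output of a uniformly random accepting run on $1^n$.
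\end{definition}

We do not require that $D_n$ has $n$ elements. An ordinary randomised algorithm becomes a sampler once all its runs on $1^n$ are padded to use equally many coin tosses. A sampler may, in addition, condition on acceptance, however unlikely it is.

For a sequence $\Psi=(\psi_1,\psi_2,\ldots)$ of FO sentences, let $\FOC_\Psi(D_n)\subseteq\FOC(D_n)$ consist of the vectors given by Boolean combinations of the $\psi_i$. If $\Psi$ lists all sentences, then $\FOC_\Psi(D_n)=\FOC(D_n)$. Neither set changes if $D_n$ is perturbed by $o(1)$ in total variation distance.

\begin{theorem}\label{th:real}
Let $d\geq2$ be an integer and $\varepsilon>0$. Let $M$ be a sampler over $\tau$ that samples $D_n$ in time $O(n^{d-\varepsilon})$, and let $\Psi$ be a computable sequence of $\tau$-sentences. Then there are a signature $\sigma$ and an admissible $\sigma$-sentence $\varphi$, whose models are simple graphs with additional relations of arities between $3$ and $d$, with the following properties.

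For all large $n$, every $n$-element model $G$ of $\varphi$ is assigned an accepting run of $M$ on $1^n$, which depends only on the isomorphism class of $G$. Denote its output by $\out(G)$, and let $G_n=D^\sigma(n\mid\varphi)$. Some models are designated as {\em good}, and
\begin{enumerate}
\item[(a)] for all large $n$, the run assigned to $G_n$ is uniformly distributed, and every accepting run on $1^n$ is assigned to a good model; moreover, $G_n$ is good whp;
\item[(b)] for every $i$, there is a $\sigma$-sentence $\hat\psi_i$ such that $G\models\hat\psi_i\Leftrightarrow\out(G)\models\psi_i$ for all sufficiently large models $G$;
\item[(c)] for every $\sigma$-sentence $\chi$, there is a Boolean combination $\chi^*$ of the $\psi_i$ such that $G\models\chi\Leftrightarrow\out(G)\models\chi^*$ for all sufficiently large good models $G$.
\end{enumerate}
In particular, $\FOC(G_n)=\FOC_\Psi(D_n)$. The sentence $\varphi$ can be computed from $M$, an explicit time bound, and an algorithm for $\Psi$.
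\end{theorem}

The arities of $\tau$ are unrestricted. For $d=2$ there are no additional relations, so $G_n=G(n\mid\varphi)$. The proof occupies Section~\ref{sc:proof}.

\subsection{Complexity of $D^\sigma(n\mid\varphi)$}
\label{sc:structures}

\begin{theorem}\label{th:main}
Let $X\subset\ell^\infty/c_0$.
\begin{enumerate}
\item[(i)] We have $X=\FOC(D^\sigma(n\mid\varphi))$ for some $\sigma$ and some admissible $\varphi$ if and only if $X$ is the FO complexity of a sequence samplable in polynomial time.
\item[(ii)] If $X$ is the FO complexity of a sequence samplable in time $O(n^{2-\varepsilon})$ for some $\varepsilon>0$, then $X=\FOC(G(n\mid\varphi))$ for some admissible $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
A machine that guesses the tables of all relations on $[n]$, checks $\varphi$, and outputs the structure samples $D^\sigma(n\mid\varphi)$ in polynomial time. The remaining assertions follow from Theorem~\ref{th:real}, with $\Psi$ listing all sentences.
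\end{proof}

Part (i) applies to the uniform distribution on every polynomial time decidable class with members of all sizes, such as trees or planar graphs. Part (ii) applies to $G(n,n^{-\alpha})$ for rational $\alpha\in(0,1]$. Indeed, one can generate the geometric gaps between consecutive edges with $O(\log n)$ bits of precision, and stop after at most $n^{2-\alpha}$ edges. This takes time $n^{2-\alpha}(\log n)^{O(1)}$, with total variation error $o(1)$.

\begin{remark}
We do not decide whether (ii) holds for all polynomial time bounds. A positive answer would imply $\mathrm{P}\neq\mathrm{PSPACE}$. Indeed, $\Pr(G(n\mid\varphi)\models\psi)$ can be compared with $1/2$ in space $O(n^2)$, so every unary language in $\mathrm{P}$ would be decidable in this space. By the space hierarchy theorem, this fails for some unary language in $\mathrm{PSPACE}$.
\end{remark}

\subsection{Complexity of $G(n\mid\varphi)$}
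\label{sc:graphs}

Call a sequence $D_n$ {\it computable} if some algorithm, given $n$, lists finitely many structures with rational probabilities that form a distribution within total variation distance $1/n$ of $D_n$. Call two subsets of $\ell^\infty/c_0$ containing $1$ {\it isometric} if one is mapped onto the other by a linear isometry between their spans that fixes $1$. This relation preserves both limit laws and the four properties listed in the introduction.

A {\it time change} is a nondecreasing surjection $j:\N\to\N$. Since $\limsup|x_{j(n)}|=\limsup|x_n|$, the set $\FOC_\Psi(D_{j(n)})$ is isometric to $\FOC_\Psi(D_n)$.

\begin{theorem}\label{th:isometry}
Given algorithms for a computable sequence $D_n$ and a computable sequence of sentences $\Psi$, one can compute an admissible $\varphi$ such that, for some time change $j$,
$$
\FOC(G(n\mid\varphi))=\FOC_\Psi(D_{j(n)}).
$$
Consequently, up to isometry, the FO complexities of conditional random graphs are exactly those of computable sequences of random structures.
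\end{theorem}

\begin{proof}
Represent the approximation to $D_j$ by a list of equally likely structures, allowing repetitions. Consider a procedure that produces these lists for $j=2,3,\ldots$ in turn. On input $1^n$, our sampler runs it for $\lfloor\log_2n\rfloor$ steps. Let $j(n)$ be the index of the last completed list. If there is none, let $j(n)=1$; the first list is built into the machine. The sampler then outputs an entry of list $j(n)$, with one run for each entry. It works in time $O(n)$, and $j$ is a time change, so Theorem~\ref{th:real} applies with $d=2$. For the last assertion, note that $G(n\mid\varphi)$ is itself computable.
\end{proof}

\begin{remark}
The time change cannot be omitted. Computably list all pairs of graph sentences as $(\varphi_n,\psi_n)$, each infinitely often. Let $x_n=1$ if $G(n\mid\varphi_n)$ is defined and satisfies $\psi_n$ with probability at most $1/2$, and let $x_n=0$ otherwise. The vector $(x_n)$ lies in the complexity of a computable sequence, but it is at distance at least $1/2$ from every $\FOC(G(n\mid\varphi))$.
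\end{remark}

Under the convergence law a time change has no effect, and we get an exact description. Call a probability measure $\mu$ on $\{0,1\}^{\N}$ {\it limit computable} if there is a computable rational function $a(w,j)$ such that $a(w,j)\to\mu([w])$ as $j\to\infty$, for every binary word $w$. Here $[w]$ is the set of sequences that begin with $w$.

\begin{theorem}\label{th:limits}
A set $X\subset[0,1]$ equals $\FOC(G(n\mid\varphi))$ for some admissible $\varphi$ if and only if $X=\{\mu(C): C\text{ is clopen}\}$ for a limit computable probability measure $\mu$ on $\{0,1\}^{\N}$.
\end{theorem}

\begin{proof}
Suppose that $X=\FOC(G(n\mid\varphi))$, and list all sentences as $\psi_1,\psi_2,\ldots$. Let $a(w,n)$ be the probability that the truth values of $\psi_1,\ldots,\psi_{|w|}$ on $G(n\mid\varphi)$ form the word $w$. These numbers are computable and converge. Their limits are consistent, so they define the required measure.

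Conversely, let $\mu$ and $a$ be given. Let $\mu_j$ equal $1$ on the empty word, and put
$$
\mu_j(w0)=\min\{\mu_j(w),\max\{0,a(w0,j)\}\},\qquad \mu_j(w1)=\mu_j(w)-\mu_j(w0).
$$
By induction on $|w|$, we have $\mu_j(w)\to\mu([w])$. Let $D_j$ be a word of length $j$ with distribution $\mu_j$, viewed as a linear order with a unary relation. Apply Theorem~\ref{th:isometry}, with $\psi_i$ saying that the $i$-th letter exists and equals $1$.
\end{proof}

For example, a measure with two atoms gives $\{0,\alpha,1-\alpha,1\}$ for any limit $\alpha\in[0,1]$ of a computable sequence of rationals. Independent coordinates with means $1/i$ give exactly $\mathbb{Q}\cap[0,1]$, since the position of the last $1$ among the first $k$ coordinates is uniform on $[k]$. Mass $2\cdot3^{-i}$ at the $i$-th unit vector gives a dense subset of the middle-thirds Cantor set.

\section{Stochastic FO reduction}
\label{sc:equiv}

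Let $D_n$ and $D'_n$ be random $n$-structures over $\sigma$ and $\sigma'$. Following~\cite{DZ}, a {\it stochastic FO reduction} from $D'_n$ to $D_n$ is a size-preserving map $f$ from $\sigma$-structures to $\sigma'$-structures such that, for every $\sigma'$-sentence $\psi$, the class $\{A:f(A)\models\psi\}$ is FO definable and
$$
\Pr(f(D_n)\models\psi)-\Pr(D'_n\models\psi)\to0.
$$
Two sequences are {\it equivalent} if each reduces to the other. This implies that their complexities are equal, but the converse is false~\cite[Section~3.1]{DZ}.

\begin{theorem}\label{th:equiv}
Every sequence of random $n$-structures that is samplable in polynomial time is equivalent to some $D^\sigma(n\mid\varphi)$.
\end{theorem}

\begin{proof}
Modify the sampler as follows. After accepting, it chooses a number in $[n]$ and an arbitrary $n$-structure, and outputs the latter instead if the number is $1$. This changes the distribution by at most $1/n$, so the identity is a reduction in both directions. Now every $n$-structure is a possible output. Apply Theorem~\ref{th:real}, with $\Psi$ listing all sentences.

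Let $f(G)=\out(G)$ for large models $G$ of $\varphi$. For every other $G$, let $f(G)$ be the structure of the same size with empty relations. In the opposite direction, use (a) to choose, for each isomorphism class of large structures $A$, a good model $f'(A)$ of the same size with $\out(f'(A))\cong A$. For small $A$, let $f'(A)$ have empty relations.

All large structures with empty relations agree on $\psi_i$. Hence, by (b), on large structures the class $\{G:f(G)\models\psi_i\}$ is defined by $\varphi\wedge\hat\psi_i$ or by $\neg\varphi\vee\hat\psi_i$. By (c), on large structures the class $\{A:f'(A)\models\chi\}$ is defined by $\chi^*$. Both classes are closed under isomorphism, and each isomorphism class is FO definable, so both are FO definable. The conditions on probabilities follow from (a) for $f$, and from (a) and (c) for~$f'$.
\end{proof}

\section{Decision problems}
\label{sc:decision}

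The input of each problem below is a graph sentence $\varphi$. Sentences that are not admissible count as negative instances. This convention is immaterial, since admissibility is a $\Pi_1$ property and our reductions produce only admissible sentences. Completeness refers to many-one reductions.

\begin{theorem}\label{th:decision}
Let $X=\FOC(G(n\mid\varphi))$.
\begin{enumerate}
\item[(i)] Each of the following properties is $\Pi_3$-complete: the 0--1 law; the convergence law; $\dim X\leq d$, for fixed $d\geq1$; $X$ is a dense subset of $[0,1]$.
\item[(ii)] For fixed $d\geq2$, the property $\dim X=d$ is complete for differences of two $\Pi_3$ sets.
\item[(iii)] The property $\dim X<\infty$ is $\Sigma_4$-complete.
\item[(iv)] Being totally bounded is $\Pi_5$-complete, and so is being totally bounded and infinite-dimensional. Not being totally bounded is $\Sigma_5$-complete.
\end{enumerate}
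\end{theorem}

All the lower bounds use one family of examples.

\begin{claim}\label{cl:family}
Given a $\Pi_2$ definition of a set $I\subseteq\N$ and a computable sequence of rationals $\alpha_i\in(0,1]$, one can compute an admissible $\varphi$ such that $X=\FOC(G(n\mid\varphi))$ satisfies the following.
\begin{enumerate}
\item[(1)] $\dim X=|I|+1$, and $X=\{0,1\}$ if $I=\varnothing$.
\item[(2)] $X$ is totally bounded if and only if $\{i\in I:\alpha_i\geq\eta\}$ is finite for every $\eta>0$.
\end{enumerate}
One can also compute an admissible $\varphi'$ whose complexity is a dense subset of $[0,1]$ if and only if $I=\varnothing$.
\end{claim}

\begin{proof}
Write $I=\{i:R(i,s)\text{ for infinitely many }s\}$ with $R$ decidable, and fix a computable pairing $\langle\cdot,\cdot\rangle$. Let $D_j$ be the following random set without relations. If $j=2\langle i,s\rangle$ and $R(i,s)$ holds, it has $i+1$ elements with probability $\alpha_i$. In all other cases it has one element. Let $\psi_i$ say that there are exactly $i+1$ elements, and let $x_i\in\ell^\infty/c_0$ be its vector.

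The sequences defining the $x_i$ have disjoint supports and vanish at odd $j$. Also, $\|x_i\|=\alpha_i$ for $i\in I$, and $x_i=0$ otherwise. Since the $\psi_i$ are mutually exclusive, $\FOC_\Psi(D_j)$ consists of the vectors $\sum_{i\in J}x_i$ and $1-\sum_{i\in J}x_i$ over finite $J\subseteq I$. This set satisfies (1). Deleting the terms with $\alpha_i<\eta$ changes a sum by less than $\eta$, while the vectors $x_i$ with $i\in I$ and $\alpha_i\geq\eta$ are $\eta$-separated. So it satisfies (2) as well, and Theorem~\ref{th:isometry} gives $\varphi$.

For $\varphi'$, add to $D_j$, on a separate marked part, an independent uniformly random binary word of length $j$. Relativise the $\psi_i$ to the old part, and add to $\Psi$ the sentences that read the letters. If $I=\varnothing$, we get the dyadic rationals of $[0,1]$. Otherwise some $x_i$ is not a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decision}]
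We start with the upper bounds. List all sentences as $\psi_1,\psi_2,\ldots$, and let $p_i(n)=\Pr(G(n\mid\varphi)\models\psi_i)$, a computable rational. Write $\forall^\infty n$ for $\exists N\,\forall n>N$. The 0--1 law is the $\Pi_3$ statement
$$
\forall i,k\ \ \exists b\in\{0,1\}\ \ \forall^\infty n\quad |p_i(n)-b|\leq1/k.
$$
By compactness of the unit sphere in $\mathbb{R}^{d+1}$, we have $\dim X\leq d$ if and only if
$$
\forall i_0,\ldots,i_d,k\ \ \exists b\in\mathbb{Q}^{d+1}\text{ with }\max_l|b_l|=1\ \ \forall^\infty n\quad \Bigl|\sum_{l=0}^d b_l\,p_{i_l}(n)\Bigr|\leq1/k.
$$
This is $\Pi_3$, and the case $d=1$ is the convergence law because $1\in X$. The upper bounds in (ii) and (iii) follow. Density adds the $\Pi_3$ condition that, for every rational $x\in[0,1]$ and every $k$, some $i$ satisfies $\forall^\infty n\ |p_i(n)-x|\leq1/k$. Finally, total boundedness is the $\Pi_5$ statement
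$$
\forall k\ \ \exists s\ \ \forall i\ \ \exists l\leq s\ \ \forall^\infty n\quad|p_i(n)-p_l(n)|\leq1/k.
$$

For the lower bounds, we use the standard device of unique witnesses (cf.~\cite{KSW}). Let $A=\exists b\,\forall u\,\exists v\,Q(b,u,v)$ be a $\Sigma_3$ statement, with $Q$ decidable. Let $I(A)$ be the set of tuples $(b,u_1,\ldots,u_{b-1})$ such that $\forall u\,\exists v\,Q(b,u,v)$ and, for each $l<b$, $u_l$ is the least $u$ with $\forall v\,\neg Q(l,u,v)$. This set is $\Pi_2$, uniformly in $A$. It is a singleton if $A$ is true, and empty otherwise. We now apply Claim~\ref{cl:family}, coding tuples by integers and taking $\alpha_i=1$ in (i)--(iii).

{\bf For (i),} take $I=I(A)\times\N$. Each of the listed properties holds, for $\varphi$ or $\varphi'$ as appropriate, if and only if $A$ is false.

{\bf For (ii),} let $A$ and $B$ be $\Sigma_3$ statements. Let $I$ be the disjoint union of $d-1$ copies of $I(A)$ and $d$ copies of $I(B)$. Then $|I|+1=d$ if and only if $A\wedge\neg B$.

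{\bf For (iii),} write a $\Sigma_4$ statement as $B=\exists l\,\neg A_l$, with $A_l$ uniformly $\Sigma_3$. Let $I'(B)$ consist of all finite sequences $(i_1,\ldots,i_s)$, $s\geq0$, with $i_l\in I(A_l)$ for every $l\leq s$. This is a nonempty $\Pi_2$ set, and it is finite if and only if $B$ is true. Take $I=I'(B)$.

{\bf For (iv),} write a $\Pi_5$ statement as $\forall a\,B_a$, with $B_a$ uniformly $\Sigma_4$. Take $I=\{(a,i):i\in I'(B_a)\}$ and $\alpha_{(a,i)}=1/a$. Then $X$ is always infinite-dimensional. It is totally bounded if and only if every $I'(B_a)$ is finite, that is, if and only if $\forall a\,B_a$.
\end{proof}

\begin{remark}
In the reduction for (i), either $G(n\mid\varphi)$ obeys the 0--1 law or its complexity is not totally bounded. So every property that follows from the 0--1 law and implies total boundedness is $\Pi_3$-hard.
\end{remark}

\section{Proof of Theorem~\ref{th:real}}
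\label{sc:proof}

Section~\ref{sc:prelim} collects standard tools. In Section~\ref{sc:overview} we derive the theorem from two lemmas, which are proved in Sections~\ref{sc:mask} and~\ref{sc:hide}.

\subsection{Preliminaries}
\label{sc:prelim}

We write $A\equiv_qB$ if $A$ and $B$ satisfy the same sentences of quantifier depth at most $q$, and call the classes of this relation {\it $q$-types}. We use the following facts; see~\cite{EF,Libkin}. Over a fixed signature there are finitely many $q$-types, each defined by a sentence. All sets with at least $q$ elements have the same $q$-type, and so do all linear orders with at least $2^q$ elements. The $q$-type of a disjoint union with marked parts is determined by the $q$-types of the parts.

An {\it interpretation} defines one structure in another by fixed FO formulae. We allow its domain to be a disjoint union of finitely many definable sets of tuples. Every sentence about the interpreted structure translates into a sentence about the original one.

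For a finite family of structures, let $\bigoplus$ denote their disjoint union, equipped with a new equivalence relation whose classes are the summands.

\begin{claim}\label{cl:sum}
The $q$-type of $\bigoplus_iA_i$ is determined by the numbers of summands of each $q$-type, truncated at $q$.
\end{claim}

\begin{proof}
Consider the Ehrenfeucht--Fra\"{\i}ss\'e game with $q$ rounds. Whenever Spoiler enters an unused summand, Duplicator pairs it with an unused summand of the same $q$-type on the other side. Within each pair she follows a winning strategy.
\end{proof}

Two elements of a structure are adjacent in its {\it Gaifman graph} if they occur in a common tuple of a relation. Distances and balls refer to this graph. A formula $\lambda(x)$ is {\it $\rho$-local} if its quantifiers are restricted to the ball of radius $\rho$ around $x$.

\begin{theorem}[Gaifman~\cite{Ga}]\label{th:Gaifman}
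Every FO sentence is equivalent to a Boolean combination of {\em basic local sentences}. Such a sentence says, for some $s$, $\rho$ and $\rho$-local $\lambda$, that there are $s$ elements satisfying $\lambda$ at pairwise distances greater than $2\rho$.
\end{theorem}

Let $\mathcal{A}_m=(\{0,\ldots,m-1\},<,\BIT)$, where $\BIT(x,i)$ means that the $i$-th binary digit of $x$ is $1$. One sentence defines the class of all $\mathcal{A}_m$ up to isomorphism: it says that $<$ is a linear order, all digits of the minimum are zero, and successive elements obey the carry rule. For every fixed $e$, the order, addition, multiplication and $\BIT$ on numbers below $m^e$, represented by $e$-tuples, are FO definable in $\mathcal{A}_m$, uniformly in $m$; see \cite[Theorem~1.17]{Im} and \cite[Theorem~3.4]{Sch}.

Fix $d\geq2$ and an alphabet. For a word $w$ with $|w|<m^d$, let $[w]_m$ be $\mathcal{A}_m$ with one $d$-ary relation for each letter, which holds at the positions of that letter in $w$. These structures form a FO definable class. Using $\BIT$, a formula can say that a given factor of $w$ is the binary expansion of a given number. Therefore, {\it if $w$ describes a structure, this structure is interpretable in $[w]_m$}, uniformly in $w$ and $m$.

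The {\it transcript} of a run has one record for each step, which gives the transition used and the head positions, in binary without leading zeros. A run and its transcript determine each other, and a run with $t$ steps has a transcript of length $O(t\log t)$. We need the following form of Fagin's encoding~\cite{Fa74}.

\begin{claim}\label{cl:transcript}
For every sampler $M$, there is a formula that says in $[w]_m$, of a number $n<m^2$, that $w$ is the transcript of an accepting run of $M$ on $1^n$. The size and the relations of the output are then FO definable in $[w]_m$.
\end{claim}

\begin{proof}
The content of a tape cell at a given step is definable. It is the symbol written in the last earlier record whose head position is this cell, or the initial symbol if there is no such record. The formula checks the format of the records, the initial and final conditions, the changes of states and head positions between consecutive records, and that each transition reads the current contents of the scanned cells. The final output word is definable in the same way, and we decode it using $\BIT$ as above.
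\end{proof}

\subsection{Overview of the proof}
\label{sc:overview}

The first lemma transforms a structure $X$ so that FO sentences can recover the truth values of the $\psi_i$ on $X$, and nothing else. It does so without evaluating these sentences on $X$, which might exceed our time bound.

\begin{lemma}\label{lm:mask}
Let $\Psi$ be a computable sequence of sentences over a signature $\tau$. For all $k\in\N$ and all $\tau$-structures $X$, there is a structure $\Mask_k(X)$, over $\tau$ together with three equivalence relations and one unary relation, such that the following holds.
\begin{enumerate}
\item[(i)] $\Mask_k(X)$ is obtained from a template, computable from $k$, by substituting copies of $X$ for $k$ of its elements. Each copy joins the equivalence classes of the element it replaces.
\item[(ii)] For every $i$, there is a sentence that, for all $k\geq i$ and all $X$, holds in $\Mask_k(X)$ if and only if $X\models\psi_i$.
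\item[(iii)] For every $q$, there is $k_0$ such that $\Mask_k(X)\equiv_q\Mask_{k'}(X')$ whenever $k,k'\geq k_0$ and $X,X'$ agree on $\psi_1,\ldots,\psi_q$.
\end{enumerate}
\end{lemma}

The second lemma hides a computation while leaving its output visible, provided that the output is small.

\begin{lemma}\label{lm:hide}
Theorem~\ref{th:real} holds if all arities in $\tau$ are at most $d$, the outputs of $M$ have $O(n^{1-\varepsilon})$ elements, and $\Psi$ lists all $\tau$-sentences. Here $\varphi$ is computable from $M$ and explicit bounds on the time and the output size.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:real}]
We may assume that $\varepsilon<1$ is rational. Let $w$ be the output word of a run of $M$, describing a structure $A$. Let $a$ be the least power of two with $a^d>|w|$, and put $X=[w]_a$. Then $a=O(n^{1-\varepsilon/d})$, and $X$ has arities at most $d$. Since $A$ is interpretable in $X$, there is a computable sequence of sentences $\psi'_i$ with $X\models\psi'_i\Leftrightarrow A\models\psi_i$. We apply Lemma~\ref{lm:mask} to this sequence.

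Define a sampler $M'$ that runs $M$ and then continues deterministically. It computes the templates for $k=2,3,\ldots$ in turn, for a total of $\lfloor\log_2n\rfloor$ steps, the first template being built in. It outputs $B=\Mask_{k(n)}(X)$, where $k(n)$ is the index of the last available template. Then $k(n)\to\infty$, and $B$ has $O(a\log n)$ elements. The letter relations of $B$ are written by scanning $w$ with a binary counter, once for each copy of $X$. The remaining relations are written by going through the template and through all pairs of elements. So $M'$ works in time $n^{d-\varepsilon}(\log n)^{O(1)}$, and Lemma~\ref{lm:hide} applies to $M'$ with $\varepsilon/(2d)$ in place of $\varepsilon$. All these bounds are effective. Let $\varphi$ be the resulting sentence.

Accepting runs of $M'$ correspond bijectively to those of $M$, which gives (a). Property (b) follows from Lemma~\ref{lm:mask}(ii) and (b) for $M'$. For (c), let $\chi$ be given. On large good models it is equivalent to a sentence about $B$, of some depth $q$. By Lemma~\ref{lm:mask}(iii), for large $n$ the truth value of the latter is a fixed function of the truth values of $\psi_1,\ldots,\psi_q$ on $A$. This function defines $\chi^*$.
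\end{proof}

\subsection{Definition of $\Mask_k$ and verification of its properties}
\label{sc:mask}

For an isomorphism-closed class $\mathcal{C}$, let $\mathcal{C}[k]$ be the family consisting of $k$ copies of each member of $\mathcal{C}$ with at most $k$ elements, up to isomorphism. There are finitely many $q$-types. Hence, for fixed $q$ and all large $k$,
\begin{equation}\label{eq:full}
\text{every $q$-type that occurs in $\mathcal{C}$ occurs at least $q$ times in $\mathcal{C}[k]$.}
\end{equation}
We shall not need any effective bound on this threshold for $k$.

Let $\mathcal{Y}_i$ and $\mathcal{N}_i$ be the classes of models of $\psi_i$ and $\neg\psi_i$ respectively. Put
$$
\mathrm{Or}_{i,k}(X)=\bigoplus\bigl(X,\ \mathcal{N}_i[k]\bigr),\qquad
\mathrm{And}_{i,k}(X)=\bigoplus\Bigl(\mathrm{Or}_{i,k}(X),\ \bigl(\mathrm{Or}_{i,k}(Y)\bigr)_{Y\in\mathcal{Y}_i[k]}\Bigr),
$$
where the two sums use different equivalence relations $E_1$ and $E_2$. For a structure $V$ over $\tau\cup\{E_1,E_2\}$, let $V^{+l}$ be $V$ with $l$ additional isolated elements, marked by a new unary relation. Let $\mathcal{O}$ be the class of all $V^{+l}$ with $V$ arbitrary and $l$ odd. Using a third equivalence relation $E_3$, define
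$$
\Mask_k(X)=\bigoplus\Bigl(\bigl(\mathrm{And}_{i,k}(X)^{+2i}\bigr)_{i\in[k]},\ \mathcal{O}[k]\Bigr).
$$

\begin{proof}[Proof of Lemma~\ref{lm:mask}]
Part (i) is immediate. For (ii), observe that $\mathrm{And}_{i,k}(X)$ is the unmarked part of the only $E_3$-class with exactly $2i$ marked elements. The required sentence says that, in this part, every $E_2$-class contains an $E_1$-class satisfying $\psi_i$. The classes $\mathrm{Or}_{i,k}(Y)$ with $Y\in\mathcal{Y}_i$ always contain one, and $\mathrm{Or}_{i,k}(X)$ does if and only if $X\models\psi_i$.

For (iii), take $k_0\geq q$ such that \eqref{eq:full} holds, for all $k\geq k_0$, for $\mathcal{O}$ and for all $\mathcal{Y}_i,\mathcal{N}_i$ with $i\leq q$. Let $k\geq k_0$. We apply Claim~\ref{cl:sum} at each of the three levels.

Fix $i\leq q$. The $q$-type of $\mathrm{Or}_{i,k}(X)$ depends only on the $q$-type of $X$, and not on $k$. Denote it by $o_i(X)$. If $X\in\mathcal{N}_i$, the summand $X$ does not change the truncated numbers. So $o_i$ is constant on $\mathcal{N}_i$.

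Next, the types of the summands $\mathrm{Or}_{i,k}(Y)$, $Y\in\mathcal{Y}_i[k]$, are exactly the values of $o_i$ on $\mathcal{Y}_i$, and each occurs at least $q$ times. If $X\in\mathcal{Y}_i$, the remaining summand $\mathrm{Or}_{i,k}(X)$ does not change the truncated numbers. If $X\in\mathcal{N}_i$, it has a type that does not depend on $X$. Hence the $q$-type of $\mathrm{And}_{i,k}(X)^{+2i}$ depends only on whether $X\models\psi_i$.

Finally, for $i>q$ and any $V$, we have $V^{+2i}\equiv_qV^{+(2i+1)}\in\mathcal{O}$. So the summands of $\Mask_k(X)$ with $i>q$ do not change the truncated numbers given by $\mathcal{O}[k]$, and these do not depend on $k$. This proves (iii).
\end{proof}

\subsection{Definition of $\varphi$ and verification of its properties}
\label{sc:hide}

Here we prove Lemma~\ref{lm:hide}. A model of $\varphi$ will consist of long arms attached to a hub. At the far end of each arm there is a station, which may hold a run of $M$. The station of the main arm holds a run on $1^n$, and its output is copied along the arm as far as the hub. The other arms are decoys. Their stations are small, and their outputs are erased at most halfway along.

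\subsubsection{Stations}

Let $\gamma$ be the positive integer defined in Section~\ref{sc:code}. It depends only on the number of relation symbols introduced below. Put
$$
\nu(m,L)=\sum_{j=0}^L(2m+j),\qquad N(m,L)=L+\nu(m,L)+L\sum_{y=1}^L\nu(y,L).
$$
Thus $N(m,L)$ is $2(L+1)m$ plus a term of order $L^4$ that does not depend on $m$. The {\it parameters} of $n$ are the unique integers $L,m,r$ with
\begin{equation}\label{eq:param}
L=\lfloor\log_2n\rfloor,\qquad n=\gamma N(m,L)+r,\qquad L\leq r<L+2\gamma(L+1).
\end{equation}
We have $m=\Theta(n/\log n)$. Therefore, we can compute $n_0$ such that, for all $n\geq n_0$,
\begin{itemize}
\item $2\leq2L\leq m$ and $n<m^2$;
\item every output of $M$ on $1^n$ has at most $m-r-L$ elements;
\item every transcript of $M$ on $1^n$ is shorter than $m^d$.
\end{itemize}

Let $n\geq n_0$, and consider an accepting run on $1^n$ with transcript $w$ and output $B$. Its {\it active station} is $[w]_m$ expanded by unary relations $T,U,Z$ and by the relations of $\tau$, renamed if necessary. Here $T$ consists of the first $L$ elements, $U$ of the first $|B|$ elements, and $Z$ of the last $r$ elements. The relations of $\tau$ form the natural copy of $B$ on $U$. For every $m\geq1$ we also allow one {\it idle station}, which is $\mathcal{A}_m$ with all other relations empty.

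For a station $S$, let $t(S)=|T|$. Note that
\begin{equation}\label{eq:timer}
t(S)\leq|S|/2,
\end{equation}
and that $S$ is active if and only if $t(S)>0$. Let $S^\circ$ be the reduct of $S$ to $\kappa=\tau\cup\{U,Z\}$. It retains neither the order of the station nor the transcript.

\begin{claim}\label{cl:station}
The class of stations is FO definable, up to isomorphism. Different pairs consisting of $n\geq n_0$ and an accepting run on $1^n$ give non-isomorphic stations.
\end{claim}

\begin{proof}
Idle stations are clearly definable. For active ones, require that the structure expands some $[w]_m$ with $m\geq2$, and that $T$ and $Z$ are nonempty initial and final segments. The numbers $m$, $L=|T|$, $r=|Z|$ and $n=\gamma N(m,L)+r$ are below $m^e$ for a fixed $e$, and are definable. Require $n\geq n_0$ and \eqref{eq:param}. By Claim~\ref{cl:transcript}, we can then require that $w$ is the transcript of an accepting run on $1^n$, and that $U$ and the relations of $\tau$ represent its output. The second assertion holds because an active station determines both $n$ and~$w$.
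\end{proof}

\subsubsection{Arms and the hub}

Let $S$ be a station with $m$ elements, and let $t=t(S)$. The {\it infinite arm} over $S$ consists of columns $C_0,C_1,\ldots$. The column $C_j$ is the union of a {\it ruler} $\{(j,z):0\leq z<m+j\}$ and a {\it cargo} $\{(j,z)':0\leq z<m\}$. The relations are as follows.
\begin{itemize}
\item The classes of an equivalence relation $E$ are the columns. A unary relation $K$ marks the cargoes, and $<$ orders each ruler by $z$.
\item A binary relation $F$ sends $(j,z)$ to $(j+1,z)$ and $(j,z)'$ to $(j+1,z)'$.
\item In the ruler of $C_j$, a unary relation $P$ marks the first $m$ elements, and $T$ marks the first $\max\{t-j,0\}$ elements.
\item The ruler of $C_0$ carries a copy of $S$. A binary relation $J$ sends $(0,z)$ to $(0,z)'$.
\item For $j\leq t$, the cargo of $C_j$ carries the copy of $S^\circ$ given by $z\mapsto(j,z)'$. For $j>t$, it carries no tuples of $\kappa$.
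\end{itemize}
The {\it arm of length $L$} is the substructure on $C_0\cup\dots\cup C_L$. It has $\nu(m,L)$ elements.

Now let $S$ be an active station and $L=t(S)$. For all $x,y\in[L]$, let $S_{x,y}$ be any station with $y$ elements. The {\it spider} $W=W(S,(S_{x,y}))$ consists of the {\it main} arm over $S$, the {\it decoy} arms over the $S_{x,y}$, all of length $L$, and a {\it hub}. The hub is a copy of $([L],<)$ marked by a unary relation $H$. Three binary relations join it to the last rulers of the arms.
\begin{itemize}
\item In every arm, $H_1$ is the increasing bijection from the part of the last ruler outside $P$ onto the hub.
\item In the decoy arm $(x,y)$, $H_2$ is the increasing bijection from the $P$-part of the last ruler onto the initial segment $[y]$ of the hub.
\item In the decoy arm $(x,y)$, $H_3$ joins the first element of the last ruler to the element $x$ of the hub.
\end{itemize}
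The spider has $N(|S|,L)$ elements. By \eqref{eq:timer}, $t(S_{x,y})\leq L/2$. Hence the only last column that carries tuples of $\kappa$ is the main one.

\begin{claim}\label{cl:spider}
The class of spiders is FO definable, up to isomorphism. A spider has no nontrivial automorphisms, and its isomorphism class determines $S$ and all $S_{x,y}$.
\end{claim}

\begin{proof}
Consider the following FO conditions.
\begin{enumerate}
\item The set $H$ is linearly ordered, and $E$ is an equivalence relation on its complement. Each class splits into a nonempty cargo, marked by $K$, and a nonempty linearly ordered ruler.
\item $F$ is a partial injection. On each class it is either nowhere defined, or maps the class into another class, its {\it successor}. In the latter case, it maps the cargo onto the new cargo, and maps the ruler increasingly onto the new ruler without its maximum.
\item In a class with no predecessor, the ruler is a station (Claim~\ref{cl:station}) and coincides with the $P$-part, and $J$ is a $\kappa$-isomorphism from the ruler onto the cargo.
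\item Let $C'$ be the successor of $C$. Then $P\cap C'=F(P\cap C)$, and $T\cap C'$ is $F(T\cap C)$ with its maximum, if any, removed. If $T\cap C\neq\varnothing$, then $F$ is a $\kappa$-isomorphism between the cargoes. Otherwise $C'$ carries no tuples of $\kappa$.
\item In every class with no successor, $H_1$ is as described above. Exactly one such class has a predecessor with a single element of $T$. In each of the others, $H_2$ and $H_3$ are as described above for some $(x,y)\in H^2$, and every pair $(x,y)$ occurs exactly once.
\item The relations have no tuples in places other than those mentioned.
\end{enumerate}
Every spider satisfies them. Conversely, consider a finite structure that does. By condition 2, each class has at most one predecessor, and rulers grow along $F$. So the classes form disjoint paths, and there are no cycles. By conditions 3 and 4 and induction, each path is an arm over a station. The relation $H_1$ forces all arms to have length $L=|H|$. The arm singled out in condition 5 has $t(S)=L\geq1$, so its station is active. By $H_2$, the station of the arm $(x,y)$ has $y$ elements. Thus the structure is a spider.

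An isomorphism between spiders is the identity on the ordered hub. It therefore preserves the main arm and the index of each decoy. Its action is determined on the rulers by their orders, on the first cargoes by $J$, and on the other cargoes by $F$. This gives the remaining assertions.
\end{proof}

\subsubsection{Coding by graphs}
\label{sc:code}

Call an element of a spider {\it heavy} if it belongs to $Z$ and to a last column. If the main station comes from a run on $1^n$, there are exactly $r$ heavy elements, with $r$ as in \eqref{eq:param}.

Let $R_1,\ldots,R_p$ be the symbols of arity at most $2$ in the signature of spiders, where a unary relation is viewed as a subset of the diagonal. The {\it code} of a spider $W$ is defined as follows. For each $v\in W$, take vertices $v_0,\ldots,v_{2p}$, and join $v_0$ to the others. Attach $i+2$ pendant leaves to $v_i$ for $i\geq1$. Attach two leaves to $v_0$ if $v$ is heavy, and one otherwise. Join $u_{2i-1}$ to $v_{2i}$ whenever $R_i(u,v)$ holds. Relations of arity at least $3$ are kept, on the vertices $v_0$. Set
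$$
\gamma=2+\sum_{i=1}^{2p}(i+3).
$$
Then the code has exactly $\gamma N(m,L)+r=n$ vertices.

The leaves are the vertices of degree $1$, and the number of leaves at any other vertex determines its index $i$. So $W$ is interpretable in its code. The code is also interpretable in $W$, using $\gamma+1$ definable copies of subsets of the domain.

The class of codes is FO definable. We require that leaves are attached to non-leaves in the permitted numbers; that every vertex of index $0$ has exactly one neighbour of each positive index; that every vertex of positive index has exactly one neighbour of index $0$; that all other edges between non-leaves join indices $2i-1$ and $2i$; and that relations of higher arity involve only index $0$. We then require that the decoded structure is a spider (Claim~\ref{cl:spider}), and that the vertices with two leaves correspond exactly to its heavy elements.

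Let $\varphi$ say that the structure is the code of a spider, or has fewer than $n_0$ elements and empty relations. It is computable from the given data. It is admissible, since $M$ always has an accepting run and stations of all sizes exist. To a model with $n\geq n_0$ elements we assign the run of its main station. By the count above, this is a run on $1^n$.

\subsubsection{Verification of (a), (b) and (c)}

{\bf To prove (a),} fix $n\geq n_0$. By Claims~\ref{cl:station} and~\ref{cl:spider}, isomorphism classes of $n$-element models correspond bijectively to choices of an accepting run on $1^n$ and of stations $S_{x,y}$, $x,y\in[L]$. An automorphism of a code induces one of the spider, so it can only permute leaves with a common neighbour. Every model therefore has
$$
2^r\prod_{i=1}^{2p}\bigl((i+2)!\bigr)^{N(m,L)}
$$
automorphisms, a number that depends only on $n$. Hence all isomorphism classes are equally likely. Thus, in $G_n$, the run and the stations $S_{x,y}$ are independent and uniformly distributed.

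Call a model {\it $g$-saturated} if every station with at most $g$ elements occurs at least $g$ times among the $S_{x,y}$. For fixed $y$, the stations $S_{1,y},\ldots,S_{L,y}$ are independent uniform samples from a fixed finite set, and $L\to\infty$. So, for every fixed $g$, the model $G_n$ is $g$-saturated whp. Choose $g(n)\to\infty$ so slowly that $G_n$ is $g(n)$-saturated whp, and call the $g(n)$-saturated $n$-element models good. Goodness depends only on the decoys. Therefore, for large $n$, every accepting run is assigned to a good model.

{\bf To prove (b),} note that the output is the $\tau$-structure on those elements of $U$ on which $F$ is undefined. It is thus interpretable in the spider, and hence in the code.

{\bf To prove (c),} translate $\chi$ into a sentence about the spider $W$. By Theorem~\ref{th:Gaifman}, it suffices to treat a basic local sentence $\beta$, given by $s$, $\rho$ and $\lambda$. There are two cases, and which of them occurs does not depend on $n$.

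{\it Case 1: $\lambda$ holds at some element of the infinite arm over some station $S'$.} Fix such an element, and let it lie in column $j$. For large $n$, we have $L>j+\rho$, and a good model has at least $s$ decoy arms over $S'$. Every tuple of a spider lies within two consecutive columns of one arm, or within the hub and one last column. So the copies of our element in these arms have the same $\rho$-balls as in the infinite arm, and they satisfy $\lambda$. A path between two of them passes through the hub, so it is longer than $2(L-j)>2\rho$. Thus $\beta$ holds in all large good models, and we let $\beta^*$ be a tautology.

{\it Case 2: $\lambda$ holds at no element of any infinite arm.} This applies, in particular, to the arm over the main station $S$. By the same comparison of balls, every element of $W$ that satisfies $\lambda$ lies in the hub or in a column $C_j$ with $j\geq L-\rho$. Assume that $L>4\rho$. Let $W'$ be the substructure on the hub and the columns $C_{L-i}$, $0\leq i\leq2\rho$, of all arms, expanded by unary relations that record $i$. The $\rho$-balls around the hub elements and around the elements with $i\leq\rho$ lie in $W'$. Two such elements are at distance greater than $2\rho$ if and only if their $\rho$-balls are disjoint. Hence $\beta$ is equivalent to a fixed sentence about $W'$.

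We claim that $W'$ is interpretable, uniformly in $W$, in the marked disjoint union
\begin{equation}\label{eq:union}
S^\circ\ \sqcup\ ([L],<)\ \sqcup\ ([m],<).
\end{equation}
Represent the hub by $[L]$. For each $i\leq2\rho$, represent the columns $C_{L-i}$ by separate copies of the following definable sets.
\begin{itemize}
\item For the decoy arms, use $\{(x,y,z)\in[L]^3:z\leq y\}$ once for the $P$-parts and once for the cargoes. Use $\{(x,y,z)\in[L]^3:z\leq L-i\}$ for the remaining parts of the rulers.
\item For the main arm, use $[m]$ for the $P$-part, $\{z\in[L]:z\leq L-i\}$ for the rest of the ruler, and $S^\circ$ for the cargo.
\end{itemize}
The relations $E,K,P,H,<,F,H_1,H_2,H_3$ are defined by comparing coordinates. Since $t(S_{x,y})\leq L/2<L-2\rho$, the decoy columns of $W'$ carry no tuples of $T$ or $\kappa$. In the main column $C_{L-i}$, the relation $T$ marks the first $i$ elements of the ruler, and the relations of $\kappa$ are those of $S^\circ$. Finally, $J$, $\BIT$ and the transcript relations occur only in the columns $C_0$, which are outside $W'$. In particular, nothing in $W'$ matches the main cargo with an ordered ruler. This proves the claim.

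So $\beta$ is equivalent to a fixed sentence about the structure \eqref{eq:union}, of some depth $q$. This structure is a marked disjoint union of the output $B$, two sets of sizes $r$ and $m-|B|-r$, and two linear orders of sizes $L$ and $m$. All four sizes are at least $L$. Once $L\geq2^q$, its $q$-type is therefore determined by the $q$-type of $B$. We take as $\beta^*$ the disjunction of the sentences defining those $q$-types of $B$ for which the fixed sentence is true.

This establishes (c), and completes the proofs of Lemma~\ref{lm:hide} and Theorem~\ref{th:real}. \qed

\begin{thebibliography}{99}

\bibitem{BVGS} P. Beame, G. Van den Broeck, E. Gribkoff, D. Suciu, Symmetric weighted first-order model counting, {\it Proceedings of PODS 2015}; arXiv:1412.1505.

\bibitem{DZ} D. Demin, M. Zhukovskii, First order complexity of finite random structures, arXiv:2402.02567; short version in {\it Proceedings of LICS 2024}.

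\bibitem{EF} H.-D. Ebbinghaus, J. Flum, {\it Finite Model Theory}, 2nd ed., Springer, 1999.

\bibitem{Fa74} R. Fagin, Generalized first-order spectra and polynomial-time recognizable sets, in {\it Complexity of Computation}, SIAM--AMS Proceedings 7 (1974), 43--73.

\bibitem{Fa76} R. Fagin, Probabilities on finite models, {\it J. Symbolic Logic} 41 (1976), 50--58.

\bibitem{Ga} H. Gaifman, On local and non-local properties, in {\it Proceedings of the Herbrand Symposium}, North-Holland, 1982, 105--135.

\bibitem{GKLT} Yu. V. Glebskii, D. I. Kogan, M. I. Liogon'kii, V. A. Talanov, Range and degree of realizability of formulas in the restricted predicate calculus, {\it Cybernetics} 5 (1969), 142--154.

\bibitem{GHK} A. J. Grove, J. Y. Halpern, D. Koller, Asymptotic conditional probabilities: the non-unary case, {\it J. Symbolic Logic} 61 (1996), 250--276.

\bibitem{Ha} W. Hanf, Model-theoretic methods in the study of elementary logic, in {\it The Theory of Models}, North-Holland, 1965, 132--145.

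\bibitem{Im} N. Immerman, {\it Descriptive Complexity}, Springer, 1999.

\bibitem{KSW} G. Kreisel, J. Shoenfield, H. Wang, Number theoretic concepts and recursive well-orderings, {\it Arch. Math. Logik Grundlagenforsch.} 5 (1960), 42--64.

\bibitem{LMN} A. Larrauri, T. M\"uller, M. Noy, Limiting probabilities of first order properties of random sparse graphs and hypergraphs, {\it Random Structures Algorithms} 60 (2022), 506--526.

\bibitem{Libkin} L. Libkin, {\it Elements of Finite Model Theory}, Springer, 2004.

\bibitem{Lio} M. I. Liogon'kii, On the conditional satisfiability ratio of logical formulas, {\it Math. Notes} 6 (1969), 856--861.

\bibitem{Ly} J. F. Lynch, Convergence law for random graphs with specified degree sequence, {\it ACM Trans. Comput. Logic} 6 (2005), 727--748.

\bibitem{Pe} M. G. Peretyat'kin, {\it Finitely Axiomatizable Theories}, Consultants Bureau, 1997.

\bibitem{Sch} N. Schweikardt, Arithmetic, first-order logic, and counting quantifiers, {\it ACM Trans. Comput. Logic} 6 (2005), 634--671; theorem numbering as in arXiv:cs/0211022.

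\end{thebibliography}

\end{document}
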